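# Steady state transmission through long thermally relaxing bridges at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We evaluate the energy resolved transmission of an electron through a uniform bridge of $N$ sites, each coupled to its own harmonic bath. No Redfield, Markov or small hopping approximation is made. For baths with exponentially decaying correlations, at any nonzero temperature and coupling strength, the elastic component is exponentially small in $N$. Up to exponentially small terms, the inelastic component is a Boltzmann factor times one spectral line shape for each contact, divided by $N+\ell_L+\ell_R$. The lengths $\ell_L,\ell_R$ are properties of the individual contacts and do not depend on energy. The remaining prefactor does not depend on the contacts.

## 1. Introduction

Consider a classical particle that hops at rate $k_h$ along a chain of $N$ sites and escapes at rates $\Gamma_L$ and $\Gamma_R$ from its ends. The probability of escaping to the right solves a steady state rate equation and is linear in the starting site. For a start on site 1 it equals

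$$\frac{k_h/\Gamma_L}{N+\ell_L+\ell_R},\qquad \ell_{L,R}=\frac{k_h}{\Gamma_{L,R}}-\frac12 . \tag{1}$$

Each contact acts as an extra piece of chain. The derivation relies on the particle having neither phase nor memory.

An electron on a molecular bridge has a phase, and its environment has memory. Segal and Nitzan [1] computed its energy resolved transmission in the Redfield approximation, analytically for one site and numerically for several. They found a tunneling component and an activated component that varies as $(\alpha_1+\alpha_2N)^{-1}$, in line with Ref. [2]. They later treated strong coupling to lowest order in the hopping [3].

Exact results are available for a single site [4]. Resistances linear in $N$ are also known when the baths are replaced by Büttiker probes [5] or by white noise [6], which heats the electron to infinite temperature. For the infinite chain, diffusion was proved with quantum baths at weak coupling [7] and with classical Markov noise [8]. These works do not give the transmission spectrum of a long bridge with quantum baths at general coupling.

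The purpose of this paper is to obtain that spectrum. Section 2 states the result, Section 3 sets up exact steady state equations, and Section 4 solves them for a long bridge. Four technical steps are proved in the appendices. We use the influence functional and its hierarchy [9], the spectral method for transfer operators [10], the Bloch decomposition of Refs. [7,8], and the matching of half-space (Milne) solutions familiar from transport theory [11].

## 2. The model and the transmission formula

We set $\hbar=1$ and measure energies from the common site energy, so that the gap of Ref. [1] is $\Delta E=-E_0$. With $P_n=|n\rangle\langle n|$, eliminating wide band leads gives

$$H_{\rm eff}=V\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+{\rm h.c.}\big)-\tfrac i2(\Gamma_LP_1+\Gamma_RP_N),\qquad V,\Gamma_L,\Gamma_R>0. \tag{2}$$

The thermal coupling is $\sum_nP_nF_n$, where the $F_n$ are centered Gaussian bath operators. Angular brackets denote the thermal average over the baths only:

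$$\langle F_n(t)F_{n'}(0)\rangle=\delta_{nn'}C(t),\qquad S(\omega)=\int dt\,e^{i\omega t}C(t)=e^{\beta\omega}S(-\omega). \tag{3}$$

We assume that $0\le\beta<\infty$, that $C$ is continuous, and that for some positive constants

$$|C(t)|\le C_0e^{-2\theta|t|},\qquad S(\omega)\ge S_0e^{-\tau_1|\omega|}. \tag{4}$$

Nothing is assumed small. The Ohmic spectral density $\eta\omega/(1+\omega^2\tau_c^2)^2$ satisfies (4) for all $\eta,\tau_c>0$ and every nonzero temperature. So does the exponential correlation function of Ref. [1], for which $\beta=0$. We write $\kappa=S(0)$.

Let $U(t,s)$ be the propagator of $H_{\rm eff}+\sum_nP_nF_n(t)$. An incident state of energy $E_0$ drives on site $N$ an amplitude proportional to the bath operator

$$\varphi(t)=\int_{-\infty}^tds\,e^{-iE_0s}\,U_{N1}(t,s). \tag{5}$$

The flux into the right lead is its power spectrum. In the normalization of Ref. [1],

$$\mathcal T(E_0,E)=\frac{\Gamma_L\Gamma_R}{2\pi}\int d\tau\,e^{iE\tau}\langle\varphi(0)^\dagger\varphi(\tau)\rangle=\mathcal T_{el}(E_0)\,\delta(E-E_0)+\mathcal T_{in}(E_0,E), \tag{6}$$

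where $\mathcal T_{el}=\Gamma_L\Gamma_R|\langle\varphi\rangle|^2$.

The simplest example is $N=1$ with weak coupling and a large gap. With $\Gamma=\Gamma_L+\Gamma_R$, Eq. (85) of Ref. [1] then reads

$$\mathcal T_{in}\approx\frac{\kappa\Gamma_L\Gamma_R}{2\pi}\,\frac{e^{\beta E_0}}{(E_0^2+\Gamma^2/4)(E^2+\Gamma^2/4)}. \tag{7}$$

For long bridges the product form of (7) and the length dependence of (1) both become exact.

**Theorem.** *Assume (3) and (4). There is a number $Z>0$ that depends only on $V$ and the bath. For each $\Gamma>0$ there are a real number $\ell_\Gamma$ and a real analytic probability density $b_\Gamma(E)$. These have the following property. For any $\Gamma_L,\Gamma_R>0$ there is $c>0$ such that, as $N\to\infty$ and uniformly in $E_0$ and $E$,*

$$\mathcal T_{el}(E_0)=O(e^{-cN}), \tag{8}$$

$$\mathcal T_{in}(E_0,E)=Z\,e^{\beta E_0}\,\frac{b_L(E_0)\,b_R(E)}{N+\ell_L+\ell_R}+O(e^{-cN}), \tag{9}$$

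$$\int dE\,\mathcal T(E_0,E)=Z\,e^{\beta E_0}\,\frac{b_L(E_0)}{N+\ell_L+\ell_R}+O(e^{-cN}). \tag{10}$$

*Here the subscripts $L,R$ stand for $\Gamma_L,\Gamma_R$.*

## 3. Steady states at arbitrary thermal coupling

We need three geometries: the junction (2), the half line $n\ge1$ with one contact at site 1, and the infinite chain. Let $X=\sum_nnP_n$. The positive constants $K,c$ are independent of $N$ and may change from line to line.

*Kicks.* Add an auxiliary potential $u_n(t)$ to $F_n(t)$. Differentiation in the direction $e^{iqn}\delta(t-s)$, $|q|\le\pi$, inserts $-ie^{iqX}$ into $U$ at time $s$. It inserts $+ie^{iqX}$ into $U^\dagger$, which we continue analytically from real $u$. We call such an insertion a kick $(q,s)$.

Kicks are unitary and commute with each other, with the damping and with the bath coupling. The following therefore hold with any number of kicks.

- **(a)** $U$ is a contraction.
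- **(b)** In the Dyson series in $V$ for $U(t,0)$, paths with at least $d$ hops contribute at most $\sum_{j\ge d}(2Vt)^j/j!\le e^{vt-d}$ in norm, where $v=2eV$.
- **(c)** Moving a kick through a time $\delta$ changes $U$ by at most $2V|q|\delta$.

Appendix A shows that, on any interval of sites and uniformly in the kicks,

$$|\langle U_{xy}(t,0)\rangle|\le Ke^{-\gamma(t+|x-y|)}\quad\text{for some }\gamma>0. \tag{11}$$

This proves (8).

*Symbols.* We use potentials $u_n(s)=\int\frac{dq}{2\pi}e^{iqn}\hat u(q,s)$, $s>0$, with finite norm $\int dq\,ds\,e^{\theta s}|\hat u|$. If an operator $B$ is built from propagators at positive times, its *symbol* $B[u]$ is the matrix $\langle B\rangle$ in the presence of $u$. A general symbol is a matrix valued series with symmetric kernels,

$$\Psi[u]=\sum_{j\ge0}\frac1{j!}\int\Psi(\mathbf q)\prod_{i=1}^j\hat u(q_i,s_i)\frac{dq_i\,ds_i}{2\pi},\qquad \mathbf q=\big((q_i,s_i)\big)_{i\le j}. \tag{12}$$

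With $w(\mathbf q)=\prod_i4e^{\theta s_i}$, define the essential suprema

$$\|\Psi\|=\sup_{\mathbf q}\frac{\|\Psi(\mathbf q)\|_{\rm op}}{w(\mathbf q)},\qquad \|\Psi\|_\alpha=\sup_{\mathbf q,x,y}\frac{e^{\alpha|x-y|}|\Psi_{xy}(\mathbf q)|}{w(\mathbf q)}. \tag{13}$$

For $\alpha>0$ we have $\|\Psi\|\le K\|\Psi\|_\alpha$. An electronic matrix such as $1$ or $P_N$ is a symbol that does not depend on $u$.

*The transfer operator.* Let $x(\cdot)$ and $y(\cdot)$ be the bra and ket paths on $[0,t]$. By Wick's theorem, their only effect on the baths at a later time $t+s$ is to add the complex potential

$$u^{xy}_n(s)=-i\int_0^tdr\,\big[C(s+r)\delta_{n,y(t-r)}-C(s+r)^*\delta_{n,x(t-r)}\big]. \tag{14}$$

Heisenberg evolution therefore acts on symbols by

$$(M_t\Psi)_{xy}[u]=\sum_{\rm paths}W[u]\;\Psi_{x(t)y(t)}\big[u(t+\cdot)+u^{xy}\big]. \tag{15}$$

The paths start at $x$ and $y$, and $W[u]$ is their Feynman–Vernon weight, including the hopping factors. The sum converges absolutely. Splitting the paths at an intermediate time gives $M_{t+t'}=M_tM_{t'}$.

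Now expand (15) in powers of $u^{xy}$, use $\delta_{ny}=\int\frac{dq}{2\pi}e^{iq(n-y)}$, and resum the paths into propagators:

$$(M_t\Psi)(\mathbf q)=\sum\int d\mathbf l\;\big\langle U'^{\dagger}\,\Psi(\mathbf l,\mathbf q_>)\,U''\big\rangle . \tag{16}$$

Here $U'$ and $U''$ are $U(t,0)$ with kicks. Each kick of $\mathbf q$ earlier than $t$ is placed in one of them, and the sum runs over these choices. The later kicks, shifted back by $t$, form $\mathbf q_>$.

The integral runs over lists of *links*, with a factor $1/j!$ for $j$ links. A link puts a kick $(q,s)$ in the argument of $\Psi$ and a kick $(-q,t-r)$ in one propagator. Its weight has modulus $|C(s+r)|\,dq\,ds\,dr/2\pi$.

Including the factor $w$, all lists together have weight at most $e^\Lambda$, where $\Lambda=8\iint e^{\theta s}|C(s+r)|\,ds\,dr$. Lists with some $r>T$ have weight at most $Ke^{-\theta T}$. The same expansion applies to $\langle A'^\dagger BA\rangle$ whenever $A,A'$ are kicked propagators that precede $B$.

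By (a), in every geometry and for all $t$,

$$\|M_t\Psi\|\le e^\Lambda\|\Psi\|. \tag{17}$$

Appendix A also provides a time $t_*$ such that, in every geometry and for all small $\alpha$, the operator $M=M_{t_*}$ splits as

$$M=M'+M'',\qquad \|M'\Psi\|_\alpha\le\tfrac12\|\Psi\|_\alpha,\qquad\|M''\Psi\|_\alpha\le K\|\Psi\|. \tag{18}$$

*The infinite chain.* Let $\Psi^{(y)}$ be column $y$ of $\Psi$, with sites and potentials translated so that $y$ is at the origin. Columns form a Banach space under (13). Translation invariance and (b) give

$$(M\Psi)^{(y)}=\sum_zM^{[z]}\Psi^{(y+z)},\qquad\|M^{[z]}\|\le Ke^{-|z|/2}.$$

On Bloch symbols, $\Psi^{(y)}=e^{iky}\chi$, the operator $M$ thus acts as $M(k)=\sum_zM^{[z]}e^{ikz}$. This is analytic for $|{\rm Im}\,k|<1/2$.

For real $k$ the part $M''(k)$ is compact (Appendix A). The spectrum of $M(k)$ outside the disk of radius $1/2$ therefore consists of isolated eigenvalues of finite multiplicity [12]. Appendix B proves the central fact:

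$$M\Psi=\Psi\ \text{ for a nonzero Bloch symbol with }k\in[-\pi,\pi]\ \Longrightarrow\ k=0\ \text{ and }\ \Psi\propto1. \tag{19}$$

Hence $1-M(k)$ is invertible for real $k\ne0$. At $k=0$ the eigenvalue 1 is algebraically simple, because $M\Psi=\Psi+1$ would contradict (17). It continues to an analytic eigenvalue $\lambda(k)$ with Bloch eigensymbol $\Psi_k$, where $\Psi_0=1$.

Reflection symmetry makes $\lambda$ even, and (19) shows that it is not constant. So $\lambda(k)=1-Dk^{2p}+\cdots$ with $D\neq0$. For small real $k$, (17) gives $|\lambda(k)|\le1$. Since $\|\Psi_k-e^{ikX}\|\le K|k|$, it also gives

$$\|M^je^{ikX}-\lambda(k)^je^{ikX}\|\le K|k|\qquad\text{for all }j. \tag{20}$$

The $(0,0)$ entry of $M^je^{ikX}$ at $u=0$ is the characteristic function of the position at time $jt_*$. Put $k=\xi j^{-1/2p}$ and let $j\to\infty$. By Lévy's continuity theorem, $e^{-D\xi^{2p}}$ is the characteristic function of a symmetric law. A characteristic function equal to $1+o(\xi^2)$ is constant, so $p=1$ and $D>0$.

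We draw three consequences.

First, in a strip around the real axis the only singularity of $(1-M(k))^{-1}$, modulo $2\pi$, is a double pole at $k=0$.

Second, $\Xi=-i\partial_k\Psi_k|_{k=0}$ satisfies $M\Xi=\Xi$, and its columns are $y\cdot1$ plus a fixed column. It is the position operator corrected for coherence and bath memory. Adding a constant, we make it odd under $n\to-n$. The reflection $n\to N+1-n$ then maps it to $N+1-\Xi$.

Third, let $f_N(x)=2\sin^2(x/2N)/(x/2N)^2$. This function is nonnegative and at least 1 on $[1,N]$. It is twice the average of $e^{ikx}$ over the triangular density on $|k|\le1/N$. By (20),

$$\|M^jf_N(X)\|\le K\big(N/\sqrt j+1/N\big). \tag{21}$$

## 4. Flux through a long bridge

From now on $N$ is large. We write $M_{N,t}$ and $M_N$ for the junction, and $M_+$ for the half line. Appendix C deduces from (21) that

$$\|M_{N,t}\|\le Ke^{-ct/N^4},\qquad\|(1-M_N)^{-1}\|_\alpha\le KN^4. \tag{22}$$

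In particular, the integral (5) converges on the thermal state.

We write $\Psi=O(f(y))$ if $|\Psi_{xy}(\mathbf q)|\le Kw(\mathbf q)e^{-\alpha|x-y|}f(y)$ for some $\alpha>0$. The exponent $\alpha$ will be decreased a fixed finite number of times. *Negligible* means $O(e^{-cN})$. By (22), a negligible error in a junction equation produces a negligible error in its solution.

We shall repeatedly use locality. Suppose the geometry or $\Psi$ is altered only at distances larger than $d$ from $y$. Then column $y$ of $M\Psi$ changes by $O(e^{-cd})$ times the size of $\Psi$. For entries with $|x-y|>d/2$ this follows by halving $\alpha$, and for the others it follows from (b).

In particular, two solutions that agree on the columns $N/3\le y\le2N/3$ can be *spliced* at $y=N/2$. For symbols of polynomial size in $N$, the resulting error is their mismatch plus a negligible term.

*The interior of the bridge.* Let $d(y)=\min(y,N+1-y)$. If $(1-M_N)\Psi=O(e^{-cd(y)})$, then

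$$\Psi=b+\zeta\,\Xi+O(N^4e^{-cd(y)}),\qquad1\le y\le N, \tag{23}$$

with numbers $b,\zeta$ that are linear in $\Psi$ and of polynomial size. We call $\zeta$ the slope.

To prove this, extend $\Psi$ by zero to the infinite chain. By (22) and locality, $(1-M)\Psi=r_1+r_2$, where $r_1=O(N^4e^{-c|y-1|})$ and $r_2=O(N^4e^{-c|y-N|})$. With $\hat r(k)=\sum_ye^{-iky}r^{(y)}$,

$$\Psi^{(y)}=\int\frac{dk}{2\pi}\,e^{iky}(1-M(k))^{-1}\big[\hat r_1(k)+\hat r_2(k)\big].$$

We integrate over one period on a line slightly above the real axis. The $r_1$ term is $O(N^4e^{-cy})$. For the $r_2$ term, move the line below the axis. This leaves $O(N^4e^{-c(N-y)})$ and the residue at the double pole, which is a combination of $1$ and $\Xi$.

*Uniqueness near one contact.* Take temporarily $\Gamma_L=\Gamma_R=\Gamma$. Define $r_R=\int_0^{t_*}dt\,M_{N,t}(\Gamma P_N)$, and $r_L$ similarly. Conservation of probability reads $(1-M_N)1=r_L+r_R$.

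The symbol $\psi_N=(1-M_N)^{-1}r_R$ is the probability of escape to the right. Its sum with its mirror image is 1. Its diagonal entries at $u=0$, averaged over the one or two central sites, therefore equal $1/2$. Also, if $\zeta_N$ is its slope, then $\psi_N=\frac12+\zeta_N(\Xi-\frac{N+1}2)$ in the middle third, up to negligible terms.

Let $\Phi$ be a half line symbol whose norm is polynomial in $N$. We claim that

$$(1-M_+)\Phi=O(\epsilon)\ \text{ and }\ \Phi=b+O(\epsilon)\text{ for }y\ge N/3\quad\Longrightarrow\quad b,\ \Phi=O(N^8\epsilon+e^{-cN}). \tag{24}$$

Indeed, restrict $\Phi$ to the junction. Locality gives $(1-M_N)\Phi=b\,r_R+O(\epsilon+e^{-cN})$. By (22), $\Phi=b\,\psi_N+O(N^4\epsilon+e^{-cN})$. At the center this says $b=b/2+O(N^4\epsilon+e^{-cN})$, and (24) follows.

Apply (24) to $\psi_N$ spliced with the constant $1/2$. Here $b=1/2$ and $\epsilon=N|\zeta_N|+e^{-cN}$. Hence $|\zeta_N|$ is at least an inverse power of $N$.

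*The half line.* For every source $r=O(e^{-cy})$ and every slope $\zeta$, there is exactly one symbol $\Phi$ with

$$(1-M_+)\Phi=r,\qquad\Phi=\zeta\,\Xi+b+O(e^{-cy})\ \text{ for some number }b. \tag{25}$$

To construct it, solve the junction equation with source $r$. Add the multiple of $\psi_N$ that makes the slope equal to $\zeta$. This multiple is of polynomial size by the bound on $\zeta_N$. Splice the result with its interior form $\zeta\Xi+b_N$ from (23).

This gives a half line symbol $\Phi_N$ that solves the equation in (25) with a negligible error. By (24), $\Phi_{N+1}-\Phi_N$ and $b_{N+1}-b_N$ are negligible. Both sequences therefore converge exponentially, and taking $N=2y$ gives the asymptotic form in (25). Uniqueness follows from (24) as $N\to\infty$. The construction is linear and bounded in $(r,\zeta)$.

For $\zeta=0$ we denote the constant $b$ by $\mathcal B_\Gamma(r)$. For $r=0$ and $\zeta=1$ we obtain the Milne solution $m_\Gamma$, which defines $\ell_\Gamma$:

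$$m_\Gamma=\Xi+\ell_\Gamma-\tfrac12+O(e^{-cy}). \tag{26}$$

*Two contacts.* Now let $\Gamma_L,\Gamma_R$ be arbitrary. Consider a junction source $\tilde r$ that equals, up to negligible terms, the mirror image of a half line source $r=O(e^{-cy})$. Let $\Phi$ solve (25) for $\Gamma_R$ with $\zeta=0$.

On the left take $A\,m_L$, and on the right take the mirror image of $\Phi-A\,m_R$. Their interior forms are

$$A(\Xi+\ell_L-\tfrac12)\qquad\text{and}\qquad\mathcal B_R(r)-A(N+\tfrac12+\ell_R-\Xi).$$

They coincide when $A(N+\ell_L+\ell_R)=\mathcal B_R(r)$. Splicing them and using (22), we find

$$(1-M_N)^{-1}\tilde r=\frac{\mathcal B_R(r)}{N+\ell_L+\ell_R}\,m_L+O(e^{-cN}),\qquad y\le N/2. \tag{27}$$

For $\tilde r=r_R$ the half line solution is $\Phi=1$, so $\mathcal B_R=1$. Appendix D shows that $(m_\Gamma)_{11}[0]>0$. Since $(\psi_N)_{11}[0]$ is real for every $N$, (27) shows that $\ell_\Gamma$ is real.

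*Energy resolution.* By (5) and (6), $2\pi\mathcal T$ is the integral of

$$\Gamma_L\Gamma_R\,e^{iE\tau-iE_0\tau_0}\,\langle U_{N1}(t',s')^\dagger U_{N1}(t,s)\rangle$$

over $\tau=t-t'$, $\tau_0=s-s'$ and the overlap $T=\min(t,t')-\max(s,s')$. Subtracting the product of the two separate averages gives $2\pi\mathcal T_{in}$.

By (11), that product has a negligible integral over $T>0$. For $T<0$ the two time intervals are disjoint. After the subtraction, every term of the link expansion contains a link across the gap. The integrand is then bounded by $Ke^{-\theta|T|-\gamma(t-s+t'-s'+2N)}$, whose integral is negligible.

There remains the full average for $T>0$. Including the factor $\Gamma_L\Gamma_R$, it equals $\mathcal I_{\tau_0}(M_{N,T}\Sigma_\tau)$, with the following definitions.

- $\Sigma_\tau$ is the symbol of $\Gamma_RP_NU(\tau,0)$ for $\tau\ge0$, and of $\Gamma_RU(-\tau,0)^\dagger P_N$ for $\tau<0$.
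- $\mathcal I_{\tau_0}$ maps the symbol of $B$ to $\Gamma_L\langle(BU(0,\tau_0))_{11}\rangle$ for $\tau_0\le0$, and to $\Gamma_L\langle(U(0,-\tau_0)^\dagger B)_{11}\rangle$ for $\tau_0>0$. The link expansion defines it on all symbols.

Each involves only one propagator, so (11) applies. It gives $\Sigma_\tau=O(e^{-c(|\tau|+N-y)})$. It also shows that $\mathcal I_{\tau_0}$ samples column $y$ with weight at most $Ke^{-c(|\tau_0|+y)}$.

Both differ from their half line versions only through paths with at least $N-1$ hops. A weighted geometric mean of (b) and (11) shows that the differences obey the same bounds with an extra factor $e^{-cN}$.

Since $\int_0^\infty dT\,M_{N,T}=(1-M_N)^{-1}\int_0^{t_*}dT\,M_{N,T}$, Eq. (27) yields

$$\int_0^\infty dT\;\mathcal I_{\tau_0}(M_{N,T}\Sigma_\tau)=\frac{\hat a_L(\tau_0)\,\hat b_R(\tau)}{N+\ell_L+\ell_R}+O\big(e^{-c(N+|\tau_0|+|\tau|)}\big). \tag{28}$$

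Here $\hat a_L(\tau_0)=\mathcal I_{\tau_0}(m_L)$ and $\hat b_R(\tau)=\mathcal B_R(\int_0^{t_*}dT\,M_T\Sigma_\tau)$. Both are evaluated on the half line, with $\Sigma_\tau$ placed at its contact. They decay exponentially, and $\hat b_R(0)=1$ and $\hat a_L(0)>0$. They are continuous, because their product is the uniform limit of $N$ times the left side of (28).

Define the real analytic functions

$$a_L(E_0)=\int d\tau_0\,e^{-iE_0\tau_0}\hat a_L(\tau_0),\qquad b_R(E)=\int\frac{d\tau}{2\pi}e^{iE\tau}\hat b_R(\tau).$$

Then

$$\mathcal T_{in}=\frac{a_L(E_0)\,b_R(E)}{N+\ell_L+\ell_R}+O(e^{-cN}),\qquad\int dE\,\mathcal T=\frac{a_L(E_0)}{N+\ell_L+\ell_R}+O(e^{-cN}), \tag{29}$$

where the second formula comes from $\tau=0$. Both left sides are nonnegative. Hence $a_L\ge0$ and, since $a_L\not\equiv0$, also $b_R\ge0$. By Bochner's theorem, $\int b_R=\hat b_R(0)=1$.

*Detailed balance.* Reversing the order of bath operators while replacing $F_n(t)$ by $F_n(-t)$ preserves thermal averages. Because $H_{\rm eff}$ is a symmetric matrix, this operation maps $U_{N1}(t,s)$ to $U_{1N}(-s,-t)$. The correlation function above thus equals $\langle U_{1N}(-s,-t)\,U_{1N}(-s',-t')^\dagger\rangle$.

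At fixed durations $t-s$ and $t'-s'$, the remaining time integral is a Fourier transform at frequency $E_0-E$. The Kubo–Martin–Schwinger relation restores the order of the two factors and supplies $e^{\beta(E_0-E)}$. Therefore

$$e^{-\beta E_0}\,\mathcal T_{in}^{L\to R}(E_0,E)=e^{-\beta E}\,\mathcal T_{in}^{R\to L}(E,E_0). \tag{30}$$

Multiply by $N$ and use (29):

$$e^{-\beta E_0}a_L(E_0)\,b_R(E)=e^{-\beta E}a_R(E)\,b_L(E_0).$$

Integration over $E$ gives $a_L(E_0)=Ze^{\beta E_0}b_L(E_0)$, where $Z=\int dE\,e^{-\beta E}a_R(E)$ is finite and positive. Integration over $E_0$ shows that the left contact gives the same $Z$. Since $\Gamma_L$ and $\Gamma_R$ vary independently, $Z$ depends on neither. Inserting this in (29) proves (9) and (10).

## 5. Summary and conclusions

For a long bridge, Eqs. (8)–(10) replace the Redfield calculation of Ref. [1] by a result valid at every coupling strength. They have three consequences.

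1. The law $(\alpha_1+\alpha_2N)^{-1}$ holds with exponentially small corrections at every incident energy, apart from possible isolated zeros of $b_L$. The ratio $\alpha_1/\alpha_2=\ell_L+\ell_R$ is independent of energy and additive over the contacts.
2. The normalized spectrum of the transmitted electrons tends to $b_R(E)$ exponentially fast. It retains no memory of the incident energy or of the left contact.
3. The spectrum that a contact emits also determines its energy dependence as an injector, through $e^{-\beta\Delta E}b_L(E_0)$. This is a Kirchhoff law for the junction.

The quantities $Z$, $b_\Gamma$ and $\ell_\Gamma$ are defined by the half line problem (25), and we have no closed forms for them. The rate $c$ is not explicit, so the crossover length from tunneling to activation is not determined. The remainder in (9) includes inelastic tunneling, which can dominate in short bridges. As in Ref. [1], the calculation concerns one electron and wide band leads. Pauli blocking, nonuniform bridges and zero temperature are not covered.

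## Appendix A

Here we prove (11), (18) and the compactness of $M''(k)$.

*Decay of the amplitude.* We use a sum over scales of the Mermin–Wagner type [13]. Let $\nu(t)$ be the supremum of $\|\langle U(t,0)\rangle\|_{\rm op}$ over all intervals of sites, dampings and kicks. Fix one such $U$ and a unit electronic vector $\phi$, and put $A=\|\langle U\rangle\phi\|$.

For $j\le J$, where $2^{J+2}\le t$, let $f_j$ equal $2^{-j}$ on $[t-2^{j+1},t-2^j]$ and zero elsewhere. Write $F_n(f)=\int fF_n$. On the thermal state, $\sum_jc_jF_n(f_j)$ has squared norm at most $\|C\|_1\sum_j|c_j|^22^{-j}$, and different sites are orthogonal. Bessel's inequality gives

$$\sum_j2^j\sum_n\|\langle F_n(f_j)U\rangle\phi\|^2\le\|C\|_1. \tag{31}$$

Let $h_j(s)=\int dr\,f_j(r)C(r-s)$, and let $U^{q,s}$ have one extra factor $e^{iqX}$ at time $s$. By Wick's theorem and Parseval's identity, the sum over $n$ in (31) equals $\int\frac{dq}{2\pi}\|\xi_j(q)\|^2$, where

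$$\xi_j(q)=\int_0^tds\,h_j(s)\langle U^{q,s}\rangle\phi .$$

For $j$ above a fixed $j_0$ we have $|\int_0^th_j|\ge\kappa/2$. Moving the extra kick to time $t$ with (c) gives $\|\xi_j(q)\|\ge\kappa A/2-K2^j|q|$. This is at least $\kappa A/4$ for $|q|\le cA2^{-j}$. Thus (31) implies $(J-j_0)A^3\le K$, and $\nu(t)\to0$.

The link expansion with a single branch gives $\nu(t+t')\le e^\Lambda\nu(t)\nu(t')$. Hence $\nu$ decays exponentially. A weighted geometric mean with (b) gives (11).

*The splitting.* Take $\alpha\le\min(\theta/4v,\gamma/2,1/4)$. Write (16) in matrix elements, with final sites $x',y'$. The weights in (13) contribute at most $e^{\alpha|x-x'|+\alpha|y-y'|}$. By (a) and (b),

$$\|M_t\|_\alpha\le K(1+t)^2e^{2\alpha vt}.$$

If $\mathbf q$ contains a kick later than $t$, the weight $w$ supplies a further factor $e^{-\theta t}$. These entries are therefore small for large $t$.

If $|x-y|>L$, restrict the two propagators to the sites within $L/2$ of $x$ and of $y$, respectively. By (b) the error is at most $K_te^{-L/4}$. The restricted propagators involve independent baths, so their average factorizes. By (11) it contributes at most $Ke^{-2\gamma t}$.

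Choose $t=t_*$ large and then $L$ large, so that both classes of entries are bounded by $\frac12\|\Psi\|_\alpha$. They define $M'$. The remaining entries, which define $M''$, have $|x-y|\le L$ and all $s_i\le t_*$. With $j$ kicks they are bounded by $K2^{-j}w(\mathbf q)\|\Psi\|$. This proves (18).

For $y=0$ and fixed $j$, these remaining entries are Lipschitz in the $s_i$ by (c) and in the $q_i$ by (b), uniformly for $\|\Psi\|\le1$. The Arzelà–Ascoli theorem and the factor $2^{-j}$ make $M''(k)$ compact.

## Appendix B

Here we prove (19) by a maximum principle of the Choquet–Deny type, combined with the quantum Zeno effect [13]. Let $\Psi$ be as in (19), normalized by $e^\Lambda\|\Psi\|=1$.

A *pulse* $h(t)$ is a Gaussian function of unit integral. By (4), the number $K_h=\int\frac{d\omega}{2\pi}|\hat h|^2/S$ is finite. It depends only on the width, and $h\otimes h\le K_hC$ as kernels.

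An *experiment* $\sigma$ consists of:

- an initial electronic state and a real potential $u$;
- a bath covariance $C+\sum_j\mu_jh_j\otimes h_j$ on every site, with finitely many pulses and real $\mu_j$, which dominates some positive multiple of $C$;
- finitely many unread measurements of $X$, each being the average over $q$ of conjugation by $e^{iqX}$.

The modified covariance is positive and has an unchanged imaginary part. It therefore defines a Gaussian state of the same bath operators.

Let $\sigma_t(\Psi)$ be the expectation of (16), with $\mathbf q$ empty, in the initial state. The potential and the measurements are included in the propagators, the average uses the modified bath, and the links are unchanged. By (a), $|\sigma_t(\Psi)|\le1$. Each additional derivative $\partial_{q,s}$ on the propagators costs at most a factor 2.

The potential and the change of covariance amount to applying

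$$\exp\Big(\partial_u+\tfrac12\sum_j\mu_j\int\frac{dq}{2\pi}\,\partial_{q,h_j}\partial_{-q,h_j}\Big),\qquad\partial_{q,h}=\int ds\,h(s)\,\partial_{q,s}, \tag{32}$$

to the unmodified propagators.

Let $t<t'$ be multiples of $t_*$ not earlier than the measurements. In the convergent series (32), cutting off $u$ and the $h_j$ after time $t$ changes $\sigma_{t'}$ by at most some $\varepsilon_\sigma(t)$. This bound tends to zero as $t\to\infty$ and does not depend on the measurements. After the cutoff, $\sigma_{t'}(\Psi)=\sigma_t(M_{t'-t}\Psi)=\sigma_t(\Psi)$. Hence $\sigma(\Psi)=\lim_j\sigma_{jt_*}(\Psi)$ exists.

If the bath is unmodified and there are no measurements, $\sigma(\Psi)$ is the expectation of $\Psi[u]$ in the initial state. Let $\omega_x$ be such an experiment, with the electron at $x$ and $u_n(s)=2\delta_{nx}\int_s^\infty{\rm Im}\,C$. By (14), this is the memory left by an electron that has always been at $x$. The Bloch property gives $\omega_x(\Psi)=c_0e^{ikx}$ for some number $c_0$.

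Put

$$\bar f=\sup_\sigma{\rm Re}\,\sigma(\Psi),\qquad g(\sigma)=\bar f-{\rm Re}\,\sigma(\Psi)\ge0.$$

In $\omega_x$ the probabilities of the sites $x\pm1$ at small $t$ are $V^2t^2(1+o(1))$. Fix a time $t_1>0$ at which they are positive.

*Step 1: a measurement keeps $g$ small.* Add $\mu\,h\otimes h$ to the covariance of $\sigma$, where $h$ has width $\delta$ and center $t_0\ge t_1$. If the bath of $\sigma$ is unmodified, the result is an experiment for $|\mu|\le1/2K_h$.

The same holds for general $\sigma$ once $t_0$ is late enough. To see this, use the inner product defined by $C$. The covariance of $\sigma$ is a strictly positive operator $1+R$ with $R$ of finite rank. The pulse is a vector $e$ with $\|e\|^2=K_h$, which tends weakly to zero as $t_0\to\infty$. Thus $(e,(1+R)^{-1}e)\to K_h$, which gives the claim.

By (32), the second derivative of $\sigma_t(\Psi)$ in $\mu$ is bounded by 4 in this range. In the first derivative, move both kicks to $t_0$. By (c) this costs $O(\delta)$. The kicks then act on the state $\rho$ as

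$$-\tfrac12\int\frac{dq}{2\pi}\big[e^{iqX},[e^{-iqX},\rho]\big]=\sum_nP_n\rho P_n-\rho .$$

Let $\sigma'$ be $\sigma$ with one more measurement at $t_0$. Since $g\ge0$ also at negative values of the parameter, Taylor's formula gives

$$g(\sigma')\le(1+1/\mu)\,g(\sigma)+K(\mu+\delta),\qquad0<\mu\le1/2K_h. \tag{33}$$

Choose $\delta$ small, then $\mu$ small. It follows that $g(\sigma')$ is as small as we wish if $g(\sigma)$ is small enough. The threshold does not depend on $\sigma$ or on the admissible time $t_0$.

*Step 2: repeated measurements erase the memory.* Let $t_0$ be later than the measurements of $\sigma$, and let $p_x$ be the position distribution at $t_0$. Form $\sigma''$ by adding $J+1$ equally spaced measurements from $t_0$ to $t_0+T$, where $t_0+T$ is a multiple of $t_*$ and $J\ge VT$. We evaluate $\sigma''_{t_0+T}(\Psi)$.

Dropping the links older than $T$ costs $Ke^{-\theta T}$. Between consecutive measurements, terms with exactly one hop vanish. Terms with more hops have trace norm $O(V^2T^2/J^2)$. We may thus suppress all hopping in this interval, at a cost $KT^2/J$.

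The two branches then rest on a common site $x$ and their bath unitaries cancel. The links resum to the potential of $\omega_x$, up to $O(e^{-\theta T})$. Therefore

$$\Big|g(\sigma'')-\sum_xp_x\,g(\omega_x)\Big|\le K\big(e^{-\theta T}+T^2/J\big)+\varepsilon_\sigma(t_0+T). \tag{34}$$

*Step 3: conclusion.* Given a tolerance, choose $T$ and then $J$ to make the first term on the right of (34) small. By $J+1$ applications of Step 1, $g(\sigma'')$ is small if $g(\sigma)$ is below some threshold.

Take first a $\sigma$ below this threshold, and then $t_0$ late. This shows that $\inf_xg(\omega_x)=0$. Next take $\sigma=\omega_x$ and $t_0=t_1$, for which $\varepsilon_\sigma(t)\le Ke^{-\theta t}$ uniformly in $x$. This shows that $g(\omega_{x\pm1})\to0$ along any sequence on which $g(\omega_x)\to0$.

Along some sequence, therefore, $f(x)={\rm Re}(c_0e^{ikx})$ and $f(x\pm1)$ all tend to $\bar f$. But $f(x+1)+f(x-1)=2f(x)\cos k$. So $\bar f=0$ if $k\ne0$, and $\bar f={\rm Re}\,c_0$ if $k=0$.

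Apply the same argument to $-\Psi$ and $\pm i\Psi$. For every $\sigma$ we get $\sigma(\Psi)=0$ in the first case and $\sigma(\Psi)=c_0$ in the second. Thus $\Psi[u]$ is $0$ or $c_0\cdot1$ for all real $u$. By analyticity the same holds for all $u$, which proves (19).

## Appendix C

Here we prove (22). Let $\phi(t)$ be a state of the electron and baths. It starts from a unit electronic vector and the thermal state, and evolves in the junction with arbitrary kicks before some time $T$. After that time,

$$-\frac{d}{dt}\|\phi\|^2=\Gamma_L\|P_1\phi\|^2+\Gamma_R\|P_N\phi\|^2 .$$

Fix $\epsilon>0$. By (21), for large $N$ there is $j\le K_\epsilon N^2$ with $e^\Lambda\|M^jf_N(X)\|\le\epsilon^2$. Put $t_N=jt_*$.

Over a window of length $t_N$ after $T$, compare $\phi$ with the evolution of the same state in the infinite chain. By the link expansion, the latter ends with norm at most $\epsilon$ on $[1,N]$.

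The difference of the two generators acts only on $P_1\phi$ and $P_N\phi$. By Duhamel's formula and the Cauchy–Schwarz inequality, the two final states differ by at most $K\sqrt{t_N\Delta}$, where $\Delta$ is the probability absorbed during the window.

The total absorbed probability is at most 1. Among $\lceil t_N/\epsilon^2\rceil$ consecutive windows, one therefore has $\Delta\le\epsilon^2/t_N$. It follows that $\|\phi(T+t)\|\le K\epsilon$ for $t\ge K_\epsilon N^4$, uniformly in the kicks.

Now take $t=3T$ in (16), with $T\ge K_\epsilon N^4$. Terms with a kick of $\mathbf q$ later than $T$, or a link older than $T$, contribute at most $Ke^{-\theta T}\|\Psi\|$. In all other terms both propagators are free of kicks on $[T,2T]$, so these contribute at most $K\epsilon^2\|\Psi\|$.

For small $\epsilon$ we obtain $\|M_{N,3T}\|\le1/2$. With (17) this proves the first bound in (22), and $\|(1-M_N)^{-1}\|\le KN^4$. Finally, if $\Psi=r+M_N\Psi$, then (18) gives $\|\Psi\|_\alpha\le2\|r\|_\alpha+K\|\Psi\|$. This proves the second bound.

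## Appendix D

Here we show that $m=m_\Gamma$ has $m_{11}[0]>0$. By (27), $m=\lim N\psi_N$ column by column. Hence $m[u]$ is a positive matrix for real $u$. Also $M_tm=m$ on the half line for every $t$, since $\psi_N-M_{N,t}\psi_N$ is negligible in fixed columns.

Let $u$ be a finite real combination of pulses on single sites. By (4), subtracting $\mu\,u\otimes u$ from the bath covariance leaves it positive for some $\mu>0$ independent of $N$. Consequently $f(z)=(\psi_N)_{11}[zu]$ is the convolution of a nonnegative function with a Gaussian of variance $\mu$. So $e^{z^2/2\mu}f(z)$ is log-convex, and in the limit $N\to\infty$,

$$m_{11}[u]^2\le e^{1/\mu}\,m_{11}[0]\,m_{11}[2u]. \tag{35}$$

Suppose that $m_{11}[0]=0$. Then $m_{11}[u]=0$ for all these $u$. Their complex span is dense among our potentials, so analyticity gives $m_{11}\equiv0$.

Assume now that $m_{xx}\equiv0$ for all $x\le n$. By positivity and analyticity, these rows and columns of $m$ vanish. Both paths contributing to $(M_tm)_{nn}$ in (15) must then end beyond $n$. As $t\to0$,

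$$0=m_{nn}[u]=V^2t^2\big(m_{n+1,n+1}[u]+o(1)\big).$$

By induction $m\equiv0$, which contradicts (26).
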